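\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}

\newcommand{\mat}[1]{\mathbf{#1}}
\newcommand{\rv}[1]{\bm{\mathsf{#1}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fs}{f_{\mathrm{s}}}
\newcommand{\Ts}{T_{\mathrm{s}}}
\newcommand{\Gb}{\bar{\mathbf{\Gamma}}}
\newcommand{\Hb}{\bar{\mathbf{H}}}
\newcommand{\opt}{^{\mathrm{o}}}
\newcommand{\df}{\,\mathrm{d}f}
\newcommand{\intI}{\int_{\mathcal{I}}}
\newcommand{\MSE}{\mathrm{MSE}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{A Short Proof of the Optimal Filter Theorem for\\
Task-Based Analog-to-Digital Converters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A task-based analog-to-digital converter (ADC) filters, samples, and
quantizes a multivariate signal in order to estimate a related vector.
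Neuhaus, Shlezinger, D\"orpinghaus, Eldar, and Fettweis found the analog
filter that minimizes the mean squared error (MSE) of such a system. Their
proof eliminates the digital filter and then optimizes the three factors in
the singular value decomposition of the analog filter, using majorization, a
trace inequality, and the Karush--Kuhn--Tucker conditions. In this work, we
prove their theorem without solving any of these subproblems. We split the
task matrix at the water level, bound the part above it by a rank argument and
the part below it by the Cauchy--Schwarz inequality, and complete one scalar
square. This gives a lower bound for every pair of filters, which the
water-filling design meets on substitution. The same argument identifies all
minimizers and shows that the input need not be bandlimited.
\end{abstract}

\section{Introduction}

Digital receivers see their analog inputs only through a limited number of
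bits per second. When the input is acquired in order to estimate a few
quantities, such as channel coefficients or matched filter outputs, an analog
filter in front of the analog-to-digital converters (ADCs) can direct these
bits to the components that matter. The filter also sets the dynamic range of
the quantizers, and with it their noise level. Choosing the analog and digital
filters together to minimize the mean squared error (MSE) is a non-convex
problem.

For a random vector observed through identical scalar quantizers, this problem
was solved in \cite{SER}. Neuhaus \emph{et al.}\ \cite[Th.~1]{NSDEF} solved it
for stationary continuous-time inputs and arbitrary sampling rates. Their
filter water-fills over the singular values of the aliased task and then
equalizes the powers at the quantizers. The proof, which follows the route of
\cite{SER}, consists of four successive optimizations. The digital filter is
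found from the orthogonality principle. The left singular vectors of the
analog filter are found by majorization \cite{PJ}, its right singular vectors
by a trace inequality \cite{Lasserre} and the rearrangement inequality, and
its singular values by the Karush--Kuhn--Tucker (KKT) conditions of a program
over functions of frequency. The later work \cite{BZEE} treats a different
quantizer model over a restricted class of combiners.

Related problems have a longer history. Linear coding for vector channels was
studied in \cite{LP}, and pre- and postfiltering around a single quantizer in
\cite{TV}. Closest to our approach is \cite{JRBG}, on causal linear coding
over a noisy channel. There, the product of encoder and decoder is fixed, its
best factorization is found using the Cauchy--Schwarz inequality, and a convex
problem in the product remains. The vector case assumes enough channels that
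the product has no rank constraint. For a single matrix, a similar reduction
appears in the analysis of dropout \cite{CMHLMV,MAV}, with an equalizing
rotation and a fixed inner dimension in \cite{MAV}. It leads to a problem with
a squared nuclear norm penalty, which is in turn solved by thresholding
singular values.

In this work, we prove \cite[Th.~1]{NSDEF} with no intermediate optimization
problem. Two resources limit the system: the number $K$ of ADCs and their
dynamic range. We write the task matrix as a sum of two parts, by cutting each
singular value at the water level, and use one limitation on each part.
Against the upper part, we use only that the cascade of the two filters has
rank at most $K$. Against the lower part, we use only the product of the norms
of the two filters. The same product bounds the quantization noise from below,
so what remains is a quadratic in one real variable. The competing filters are
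never diagonalized, normalized, or inverted.

The filter and its MSE are due to \cite{NSDEF}, and the individual tools are
known. The split is the one used in \cite[Th.~2.1]{CCS} to exhibit a
subgradient of the nuclear norm. The rank bound is the Eckart--Young
inequality \cite{EY}, which we reprove by the usual argument for Fan's maximum
principle \cite{Fan}. Equalization by a discrete Fourier transform (DFT)
matrix is standard in transceiver design \cite{PCL}. Our contribution is to
apply the split directly to the non-convex two-filter objective, where it
separates the rank constraint from the noise.

Section~\ref{sec:model} recalls the model of \cite{NSDEF}.
Section~\ref{sec:results} states the theorem and two by-products of the proof.
Section~\ref{sec:example} works through an example, and
Section~\ref{sec:conclusions} concludes. All proofs are in the appendix, where
Appendices~\ref{app:A} and~\ref{app:B} form the complete proof of the theorem.

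We write random quantities in sans-serif type and vectors and matrices in
boldface. The Euclidean and Frobenius norms are $\|\cdot\|_2$ and
$\|\cdot\|_F$, complex conjugation is $(\cdot)^*$, and $x^+=\max(x,0)$. For
the sampling rate $\fs=1/\Ts$, let $\mathcal{I}=[-\fs/2,\fs/2]$. For
matrix-valued functions on $\mathcal{I}$ we use
\[
 \langle\mat{X},\mat{Y}\rangle
 \triangleq\mathrm{Re}\intI\tr\big(\mat{X}^H(f)\mat{Y}(f)\big)\df,
 \qquad \|\mat{X}\|^2\triangleq\langle\mat{X},\mat{X}\rangle .
\]
The argument $f$ is often omitted, and pointwise statements hold for almost
every $f$.

\section{System Model}\label{sec:model}

The system of \cite[Sec.~II]{NSDEF} is a cascade of an analog filter, $K$
samplers of rate $\fs$, $K$ identical $b$-bit quantizers, and a digital
filter. We describe the input, then the sampling and quantization stages, and
finally the objective.

\subsection{Signal Model}

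The input $\rv{x}(t)\in\mathbb{R}^M$ is zero-mean and wide-sense stationary,
with finite variance and power spectral density $\mat{C}(f)$. As in
\cite[Th.~1]{NSDEF}, we let $\mat{C}(f)$ vanish for
$|f|>(\Upsilon+\frac12)\fs$, where $\Upsilon\ge0$ is an arbitrary integer.
The matrix $\mat{C}(f)$ may be singular. The task $\rv{s}\in\mathbb{R}^N$ has
a conditional mean that is linear in the input,
$\tilde{\rv{s}}\triangleq\E\{\rv{s}\mid\rv{x}\}=(\mat{\Gamma}*\rv{x})(0)$, for
a real filter with frequency response $\mat{\Gamma}(f)$. We assume
$0<\E\|\tilde{\rv{s}}\|_2^2<\infty$; if $\tilde{\rv{s}}=\mat{0}$, there is
nothing to estimate.

For any frequency response $\mat{F}(f)$ with $M$ columns, its \emph{folded}
version is the block row
\begin{equation}\label{eq:fold}
 \bar{\mat{F}}(f)\triangleq
 \big[\mat{F}(f-l\fs)\,\mat{C}^{1/2}(f-l\fs)\big]_{l=-\Upsilon}^{\Upsilon},
 \qquad f\in\mathcal{I},
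\end{equation}
which has $\bar M=(2\Upsilon+1)M$ columns. The shifts of $\mathcal{I}$ tile
the frequency axis, so the output power of the filter is
\begin{equation}\label{eq:power}
 \E\|(\mat{F}*\rv{x})(t)\|_2^2
 =\int_{\mathbb{R}}\|\mat{F}(f)\mat{C}^{1/2}(f)\|_F^2\df
 =\|\bar{\mat{F}}\|^2 .
\end{equation}
In particular, $\E\|\tilde{\rv{s}}\|_2^2=\|\Gb\|^2$.

\subsection{Sampling and Quantization Operations}

An analog filter $\mat{H}(f)\in\mathbb{C}^{K\times M}$ with finite output
power produces the samples $\rv{y}[n]=\Ts(\mat{H}*\rv{x})(n\Ts)$. These enter
uniform quantizers with dynamic range $\gamma$, step $\Delta=2\gamma/2^b$, and
independent nonsubtractive triangular dither of variance $\Delta^2/6$. In the
absence of overload, the quantization error is white and has conditional mean
zero given the input \cite{GS}. The analysis in \cite{NSDEF} accordingly
adopts the model
\begin{equation}\label{eq:noise}
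 \rv{z}[n]=\rv{y}[n]+\rv{e}[n],\qquad
 \E\{\rv{e}[n+m]\rv{e}^T[n]\}=\frac{\Delta^2}{4}\mat{I}_K\,\delta[m],
\end{equation}
with $\rv{e}$ uncorrelated with $\rv{x}$, and so do we. The dynamic range is
$\eta$ standard deviations of the strongest dithered input, that is,
$\gamma^2=\eta^2(\max_k\E|\mathsf{y}_k[n]|^2+\Delta^2/6)$. Solving for
$\Delta$, which requires $2\eta^2<3\cdot4^b$, gives
\begin{equation}\label{eq:step}
 \frac{\Delta^2}{4}=\frac{\bar\kappa}{4^b}\max_k\E|\mathsf{y}_k[n]|^2,
 \qquad
 \bar\kappa\triangleq\eta^2\Big(1-\frac{2\eta^2}{3\cdot4^b}\Big)^{-1}.
\end{equation}

\subsection{Problem Formulation}

The estimate is $\hat{\rv{s}}=(\mat{G}*\rv{z})[0]$, where $\mat{G}[n]$ is a
square-summable $N\times K$ digital filter with finite output power. As usual,
filters act on stationary processes through their frequency responses, and
they need not be causal. The errors with respect to $\rv{s}$ and
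$\tilde{\rv{s}}$ differ by the constant $\E\|\rv{s}-\tilde{\rv{s}}\|_2^2$.
For fixed $(K,\fs,b)$, the problem is thus to minimize
\[
 \MSE(\mat{H},\mat{G})\triangleq\E\|\tilde{\rv{s}}-\hat{\rv{s}}\|_2^2
\]
over both filters. The second-order model \eqref{eq:noise}--\eqref{eq:step}
also makes sense for complex impulse responses. We allow them, which only
strengthens the lower bound, and show that real filters attain it.

\section{Optimal Task-Based ADCs}\label{sec:results}

We state the theorem in Subsection~\ref{sec:main}, draw two further
conclusions from its proof in Subsection~\ref{sec:design}, and compare with
earlier derivations in Subsection~\ref{sec:discussion}.

\subsection{Main Results}\label{sec:main}

We begin by writing down the MSE of an arbitrary pair of filters. Neither of
them is assumed to be optimal.

\begin{proposition}\label{prop:mse}
Let $\mat{B}(f)\triangleq\Ts\sum_n\mat{G}[n]e^{-j2\pi fn\Ts}$,
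$P\triangleq\max_k\intI[\Hb\Hb^H]_{k,k}\df$, and
$\lambda\triangleq\bar\kappa\Ts/(4^bK)$. Then
\begin{equation}\label{eq:mse}
 \MSE(\mat{H},\mat{G})=\|\Gb-\mat{B}\Hb\|^2+\lambda KP\,\|\mat{B}\|^2 .
\end{equation}
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:A}.
\end{IEEEproof}

Next, fix a singular value decomposition (SVD) of the folded
task,\footnote{It can be chosen measurable in $f$, because a Hermitian matrix
can be diagonalized by a unitary matrix that is a Borel function of it
\cite{Azoff}.}
\begin{equation}\label{eq:svd}
 \Gb(f)=\sum_i\sigma_i(f)\,\mat{u}_i(f)\mat{v}_i^H(f),
 \qquad\sigma_1\ge\sigma_2\ge\cdots .
\end{equation}
We set $\sigma_i=0$ beyond the rank of $\Gb$ and leave such indices out of
sums that involve singular vectors. Let
$\mat{V}=[\mat{v}_1,\ldots,\mat{v}_{\bar M}]$ be the full unitary matrix of
right singular vectors.

\begin{theorem}[{Neuhaus \emph{et al.}\ \cite[Th.~1]{NSDEF}}]\label{thm:main}
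Let $a_i(f)\triangleq2^{-b}\sqrt{(\zeta\sigma_i(f)-1)^+}$, where $\zeta>0$ is
the unique solution of
\begin{equation}\label{eq:level}
 \frac{\bar\kappa\Ts}{K}\intI\sum_{i\le K}a_i^2\df=1 .
\end{equation}
Let $\mat{\Sigma}(f)$ be the $K\times\bar M$ diagonal matrix with entries
$a_i(f)$. Let $\mat{U}(f)$ be any measurable unitary matrix for which
$\mat{U}\mat{\Sigma}\mat{\Sigma}^H\mat{U}^H$ has equal diagonal entries; the
unitary DFT matrix is one. Then there is an analog filter $\mat{H}\opt$ with
\begin{equation}\label{eq:Hopt}
 \Hb\opt(f)=\mat{U}(f)\mat{\Sigma}(f)\mat{V}^H(f),
\end{equation}
and, together with a suitable digital filter, it minimizes the MSE. The
minimum is
\begin{equation}\label{eq:Dopt}
 D\opt=\E\|\tilde{\rv{s}}\|_2^2
 -\intI\sum_{i\le K}\frac{\sigma_i^2a_i^2}{a_i^2+2^{-2b}}\df .
\end{equation}
The factors can be chosen so that both filters have real impulse responses.
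\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:B}.
\end{IEEEproof}

Since $a_i=0$ for $i>\bar M$, the sums above agree with those of
\cite{NSDEF}, which run to $\min(K,\bar M)$.

\subsection{Design Consequences}\label{sec:design}

The minimizer is not unique. For example, a gain can be moved from one filter
to the other. The equality cases of our bound show exactly how much freedom
there is, and hence in what sense the form \eqref{eq:Hopt} is necessary.

\begin{corollary}\label{cor:all}
An analog filter belongs to a minimizing pair if and only if its $K$ outputs
have equal power and $\Hb=c\,\mat{U}\mat{\Sigma}\mat{V}^H$, for some constant
$c>0$, some unitary $\mat{U}(f)$, and some choice of the SVD \eqref{eq:svd}.
\end{corollary}
\begin{IEEEproof}
See Appendix~\ref{app:C}.
\end{IEEEproof}

Thus only the total powers at the quantizers must agree, while their spectra
may differ. The band limitation can be dropped as well.

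\begin{corollary}\label{cor:wide}
Theorem~\ref{thm:main} holds for inputs that are not bandlimited, with
$\Upsilon=\infty$ in \eqref{eq:fold} and with \eqref{eq:Hopt} read as
$\Hb\opt=\sum_{i\le K}a_i\mat{q}_i\mat{v}_i^H$, where $\mat{q}_i$ is the $i$th
column of $\mat{U}$.
\end{corollary}
\begin{IEEEproof}
See Appendix~\ref{app:C}.
\end{IEEEproof}

\subsection{Discussion}\label{sec:discussion}

The proof of optimality is one expansion of \eqref{eq:mse} and the three
estimates \eqref{eq:e1}--\eqref{eq:e3}. In comparison with
\cite[Apps.~A and~B]{NSDEF}, the Wiener filter and its matrix inverse are not
needed. Majorization is replaced by the fact that a maximum is at least an
average. The KKT conditions over a space of functions are replaced by a scalar
square. In comparison with the route of \cite{JRBG,CMHLMV,MAV}, there is no
factorization lemma and no nuclear norm, and no convex problem is left to
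solve.

The only extremal property of singular values that we use is the
Eckart--Young inequality, proved in \eqref{eq:proj}--\eqref{eq:fan}. Some form
of it is unavoidable, since Theorem~\ref{thm:main} implies it: take $\Gb$,
$\mat{B}$, and $\Hb$ constant on $\mathcal{I}$ and let $b\to\infty$.

Like the original, our result concerns the additive model
\eqref{eq:noise}--\eqref{eq:step}. How closely that model describes
overloaded or undithered quantizers is a separate question, studied in
\cite[Sec.~IV]{NSDEF} and \cite{BZEE}.

\section{Numerical Example}\label{sec:example}

The following case can be checked by hand, and both limitations are active in
it. Take $\fs=1$, $\Upsilon=0$, $M=N=3$, and $K=b=\eta=2$, so that
$\bar\kappa=24/5$ and $\lambda=3/20$. Let $\Gb=\mathrm{diag}(16,10,4)$ on
$\mathcal{I}$. Then $\zeta=1/3$ solves \eqref{eq:level}, with $a_1^2=13/48$
and $a_2^2=7/48$, and \eqref{eq:Dopt} gives $D\opt=372-208-70=94$.

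The proof cuts $\Gb$ at the level $1/\zeta=3$ into $\mathrm{diag}(13,7,1)$
and $3\mat{I}_3$. With $\mu=\|\mat{B}\|\|\Hb\|$, it bounds the MSE of every
system from below by
\[
 372-(13^2+7^2)-6\mu+\tfrac{3}{20}\mu^2=94+\tfrac{3}{20}(\mu-20)^2 .
\]
The optimal cascade is $\mat{B}\Hb=\mathrm{diag}(13,7,0)$, with $\mu=20$. The
third mode lies above the water level but is dropped for lack of a third ADC.
The two terms of \eqref{eq:mse} are $3^2+3^2+4^2=34$ and
$\frac{3}{20}\cdot20^2=60$, which add up to $94$.

\section{Conclusions}\label{sec:conclusions}

We gave a direct proof that the water-filling filter of \cite{NSDEF} minimizes
the MSE of a task-based ADC. Once the task is split at the water level, the
number of converters and their dynamic range can be accounted for separately,
and optimality follows by completing a square. The equality cases give all
minimizers, and the argument applies equally to inputs of unlimited bandwidth.

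\appendices
\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}

\section{Proof of Proposition~\ref{prop:mse}}\label{app:A}

The sample $\rv{y}[-n]$ is the output at time zero of the filter
$\Ts e^{-j2\pi fn\Ts}\mat{H}(f)$ driven by $\rv{x}$. Hence
$\tilde{\rv{s}}-(\mat{G}*\rv{y})[0]$ is the output at time zero of
$\mat{\Gamma}-\mat{B}\mat{H}$. Since $\mat{B}$ has period $\fs$, this filter
folds to $\Gb-\mat{B}\Hb$, and \eqref{eq:power} gives the first term of
\eqref{eq:mse}.

The rest of the error is $-(\mat{G}*\rv{e})[0]$, which is uncorrelated with
$\rv{x}$. By \eqref{eq:noise} and Parseval's identity, its power is
$\frac{\Delta^2}{4}\sum_n\|\mat{G}[n]\|_F^2
=\frac{\Delta^2}{4\Ts}\|\mat{B}\|^2$. By \eqref{eq:power},
$\max_k\E|\mathsf{y}_k[n]|^2=\Ts^2P$, so \eqref{eq:step} gives
$\frac{\Delta^2}{4\Ts}=\lambda KP$. \hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:main}}\label{app:B}

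The left side of \eqref{eq:level} equals
$\lambda\intI\sum_{i\le K}(\zeta\sigma_i-1)^+\df$. As $0<\|\Gb\|<\infty$, this
is a continuous, unbounded function of $\zeta$ that vanishes at zero and
increases strictly once it is positive. So $\zeta$ exists and is unique. Put
\[
 \tau\triangleq1/\zeta,\qquad d_i\triangleq(\sigma_i-\tau)^+=4^b\tau a_i^2 .
\]
Then \eqref{eq:level} reads $\intI\sum_{i\le K}d_i\df=\tau/\lambda$, and the
$i$th summand in \eqref{eq:Dopt} is $\sigma_id_i=d_i^2+\tau d_i$. Therefore
\begin{equation}\label{eq:D}
 D\opt=\|\Gb\|^2-\intI\sum_{i\le K}\sigma_id_i\df
 =\|\Gb\|^2-\intI\sum_{i\le K}d_i^2\df-\frac{\tau^2}{\lambda}.
\end{equation}

\emph{1) Lower bound.}
Split the task as $\Gb=\mat{S}+\mat{R}$, where
\[
 \mat{S}\triangleq\sum_id_i\,\mat{u}_i\mat{v}_i^H,\qquad
 \mat{R}\triangleq\sum_i\min(\sigma_i,\tau)\,\mat{u}_i\mat{v}_i^H .
\]
Take any pair of filters, and let $\mat{A}\triangleq\mat{B}\Hb$ and
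$\mu\triangleq\|\mat{B}\|\|\Hb\|$. Expanding the square in \eqref{eq:mse}
gives
\begin{equation}\label{eq:expand}
 \MSE=\|\Gb\|^2+\lambda KP\|\mat{B}\|^2-2\langle\mat{R},\mat{A}\rangle
 -\big(\|\mat{S}\|^2-\|\mat{S}-\mat{A}\|^2\big).
\end{equation}
The last three terms satisfy
\begin{align}
 KP\|\mat{B}\|^2&\ge\mu^2,\label{eq:e1}\\
 \langle\mat{R},\mat{A}\rangle=\langle\mat{B}^H\mat{R},\Hb\rangle
 \le\|\mat{B}^H\mat{R}\|\,\|\Hb\|&\le\tau\mu,\label{eq:e2}\\
 \|\mat{S}\|^2-\|\mat{S}-\mat{A}\|^2&\le\intI\sum_{i\le K}d_i^2\df .
 \label{eq:e3}
\end{align}
Indeed, \eqref{eq:e1} holds because $P$ is the largest of $K$ numbers with sum
$\|\Hb\|^2$. In \eqref{eq:e2} we used the Cauchy--Schwarz inequality and the
fact that $\mat{R}(f)$ has spectral norm at most $\tau$. Finally,
$\mat{A}(f)$ has rank at most $K$, so \eqref{eq:e3} is the Eckart--Young
inequality integrated over $f$. To prove it, fix $f$, let $\mat{\Pi}$ be the
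orthogonal projector onto the range of $\mat{A}^H$, and put
$w_i\triangleq\mat{v}_i^H\mat{\Pi}\mat{v}_i$. Then $0\le w_i\le1$,
$\sum_iw_i\le\tr\mat{\Pi}\le K$, and $\mat{A}\mat{\Pi}=\mat{A}$. Hence
\begin{align}
 \|\mat{S}\|_F^2-\|\mat{S}-\mat{A}\|_F^2
 &=\|\mat{S}\mat{\Pi}\|_F^2-\|\mat{S}\mat{\Pi}-\mat{A}\|_F^2
 \le\|\mat{S}\mat{\Pi}\|_F^2=\sum_id_i^2w_i\label{eq:proj}\\
 &\le\sum_i(d_i^2-d_K^2)^++d_K^2\sum_iw_i\le\sum_{i\le K}d_i^2 .
 \label{eq:fan}
\end{align}
Inserting \eqref{eq:e1}--\eqref{eq:e3} into \eqref{eq:expand} and using
\eqref{eq:D}, we obtain
\begin{equation}\label{eq:square}
 \MSE\ \ge\ \|\Gb\|^2+\lambda\mu^2-2\tau\mu-\intI\sum_{i\le K}d_i^2\df
 \ =\ D\opt+\lambda\Big(\mu-\frac{\tau}{\lambda}\Big)^2\ \ge\ D\opt .
\end{equation}

\emph{2) Attainment.}
Let $\mat{q}_i$ be the columns of $\mat{U}$, so that
$\Hb\opt=\sum_{i\le K}a_i\mat{q}_i\mat{v}_i^H$. Choose
\begin{equation}\label{eq:Bopt}
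 \mat{B}\opt\triangleq4^b\tau\sum_{i\le K}a_i\mat{u}_i\mat{q}_i^H,
 \qquad\text{which gives}\qquad
 \mat{B}\opt\Hb\opt=\sum_{i\le K}d_i\mat{u}_i\mat{v}_i^H .
\end{equation}
The rows of $\Hb\opt$ have equal norms, so
$\lambda KP=\lambda\|\Hb\opt\|^2=4^{-b}$ by \eqref{eq:level}. Also
$\|\mat{B}\opt\|^2=4^b\tau\intI\sum_{i\le K}d_i\df$. Thus \eqref{eq:mse}
equals
\[
 \|\Gb\|^2-\intI\sum_{i\le K}\big(2\sigma_id_i-d_i^2-\tau d_i\big)\df
 =\|\Gb\|^2-\intI\sum_{i\le K}\sigma_id_i\df=D\opt .
\]

\emph{3) Realization.}
It remains to exhibit filters with these responses. The DFT matrix is an
admissible $\mat{U}$, since all its entries have modulus $K^{-1/2}$. For any
admissible $\mat{U}$, take
\begin{equation}\label{eq:filters}
 \mat{H}\opt(f)=\Big(\sum_{i\le K}\frac{a_i}{\sigma_i}\,
 \mat{q}_i\mat{u}_i^H\Big)\mat{\Gamma}(f),\qquad
 \mat{G}\opt[n]=\intI\mat{B}\opt(f)\,e^{j2\pi fn\Ts}\df,
\end{equation}
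where the bracket is extended from $\mathcal{I}$ with period $\fs$. By
\eqref{eq:svd}, $\mat{H}\opt$ folds to \eqref{eq:Hopt}. Both filters are
allowed, because $\Hb\opt$, $\mat{B}\opt$, and $\mat{B}\opt\Hb\opt$ have
finite norms. Since $\rv{x}$ and the task filter are real, $\Gb(-f)$ is
$\Gb^*(f)$ with its blocks in reverse order. We may therefore choose
$\mat{u}_i(-f)=\mat{u}_i^*(f)$ and $\mat{U}(-f)=\mat{U}^*(f)$ for $f>0$. Then
$\mat{H}\opt$ and $\mat{B}\opt$ are conjugate symmetric, and both impulse
responses are real. \hfill\IEEEQED

\section{Proof of Corollaries~\ref{cor:all} and~\ref{cor:wide}}\label{app:C}

We start with sufficiency in Corollary~\ref{cor:all}. Part~2 of
Appendix~\ref{app:B} used only that $\mat{U}$ is unitary and that the rows of
$\Hb\opt$ have equal norms. Moreover, \eqref{eq:mse} is unchanged when
$(\Hb,\mat{B})$ is replaced by $(c\Hb,\mat{B}/c)$. So $\mat{B}\opt/c$ attains
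$D\opt$. This function equals $\Gb\Hb^H(\Hb\Hb^H+c^24^{-b}\mat{I}_K)^{-1}$,
and is thus measurable however the factors are chosen.

For necessity, let a pair attain $D\opt$. Then all inequalities in
\eqref{eq:e1}--\eqref{eq:square} are equalities, and $\mu=\tau/\lambda>0$.
Equality in \eqref{eq:e1} says that the $K$ output powers agree. Equality in
\eqref{eq:e2} gives $\Hb=\beta\mat{B}^H\mat{R}$ for a constant $\beta>0$.
Equality in \eqref{eq:proj} gives $\mat{A}=\mat{S}\mat{\Pi}$. Equality in
\eqref{eq:fan} gives $w_i=1$ when $d_i>d_K$, $w_i=0$ when $d_i<d_K$, and
$\sum_iw_i=K$ if $d_K>0$.

If $d_K=0$, it follows that $\mat{A}=\mat{S}$. If $d_K>0$, the range of
$\mat{\Pi}$ has dimension $K$, contains each $\mat{v}_i$ with
$\sigma_i>\sigma_K$, and lies in the span of those with
$\sigma_i\ge\sigma_K$. After a change of basis in the singular subspaces
belonging to $\sigma_K$, it is spanned by $\mat{v}_1,\ldots,\mat{v}_K$. In
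both cases $\mat{A}=\sum_{i\le K}d_i\mat{u}_i\mat{v}_i^H$ for some SVD of
$\Gb$. As $\mat{R}^H\mat{u}_i=\tau\mat{v}_i$ whenever $d_i>0$, we get
\[
 \Hb^H\Hb=\beta\,\mat{R}^H\mat{A}
 =\beta\tau\sum_{i\le K}d_i\mat{v}_i\mat{v}_i^H
 =(c\,\mat{\Sigma}\mat{V}^H)^H(c\,\mat{\Sigma}\mat{V}^H),
 \qquad c\triangleq2^b\tau\sqrt{\beta}.
\]
Two matrices of the same size with the same Gram matrix differ by a unitary
left factor. This proves Corollary~\ref{cor:all}.

For Corollary~\ref{cor:wide}, note that \eqref{eq:power} remains valid with
$\Upsilon=\infty$ by monotone convergence. The rows of $\Gb(f)$ and $\Hb(f)$
are then square-summable for almost every $f$. Diagonalizing the $N\times N$
matrix $\Gb\Gb^H$ gives $\sigma_i^2$ and $\mat{u}_i$, and setting
$\mat{v}_i=\Gb^H\mat{u}_i/\sigma_i$ for $\sigma_i>0$ gives \eqref{eq:svd} with
at most $N$ terms. Appendices~\ref{app:A} and~\ref{app:B} use only these
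vectors and a projector of rank at most $K$, and never the number of columns.
They therefore apply unchanged. \hfill\IEEEQED

\end{document}
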